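\documentclass[final,leqno]{siamltex}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\wt}{\operatorname{wt}}

\title{Checksum Codes for One Deletion Are Asymptotically Perfect Only over the Binary Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The binary Varshamov--Tenengolts codes are perfect 1-deletion-correcting codes defined by one checksum. Their $q$-ary analogues miss the sphere-packing bound by the factor $(q-1)/q$, a gap that dates from 1984. We prove that no checksum of the same kind closes it. A checksum here is any sum of a function of pairs of substrings of bounded length, plus an arbitrary function of the substring counts, with values in any abelian group. For every $q\geq 3$, each 1-deletion-correcting code defined by such a checksum misses the sphere-packing bound by a constant factor. For $q=2$, a checksum that approaches the bound agrees in its quadratic part with that of Varshamov and Tenengolts, up to bounded torsion. The problem for unrestricted codes remains open.
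\end{abstract}

\section{Introduction}
\label{sec1}

A deletion removes a symbol from a message and leaves no mark in its place. Such errors occur in magnetic recording, in file synchronization, and in DNA storage, where the alphabet has four letters. The usual protection against one deletion is a checksum: the sender uses only words for which a position-weighted sum of local data takes a prescribed value.

Let $X=\{0,1,\ldots,q-1\}$. For $x\in X^n$, let $D_1(x)$ be the set of words obtained from $x$ by deleting one letter. A set $\C\subseteq X^n$ is a {\em $1$-deletion-correcting code}, or an $(n,1)_q$-DCC, if the sets $D_1(x)$, $x\in\C$, are pairwise disjoint. A word of $X^{n-1}$ is {\em covered\/} if it lies in one of these sets, and $\C$ is {\em perfect\/} if every word of $X^{n-1}$ is covered. A sequence of codes of growing length is {\em asymptotically perfect\/} if the covered fraction tends to one.

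Over two letters, a checksum gives perfect codes of every length. Over larger alphabets, perfect codes of short length come from combinatorial designs \cite{Lev92}, and Chee, Ge, and Ling \cite{CGL} found all their sizes for length three. For fixed $q\geq3$ and growing length, no asymptotically perfect codes are known. It is natural to look for a better checksum, and the subject of this paper is whether one exists.

\section{State of affairs}
\label{sec2}

Let $A_q(n,1)$ be the largest size of an $(n,1)_q$-DCC. The binary case is well understood; see the survey of Sloane \cite{Sloane}.

\begin{theorem}[Varshamov and Tenengolts \cite{VT}; Levenshtein \cite{Lev66,Lev92}]
The $n+1$ level sets of $\sum_j jx_j \bmod (n+1)$ are perfect $(n,1)_2$-DCCs, and $A_2(n,1)\sim 2^n/n$.
\end{theorem}

A recent preprint \cite{VTopt} shows that these codes are optimal up to an exponentially small factor. For larger alphabets the leading constant is unknown.

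\begin{theorem}[Tenengolts \cite{Ten}; Levenshtein \cite{Lev02}]
\label{known}
For fixed $q$,
\[
\frac{q^n}{qn}\leq A_q(n,1)\leq (1+o(1))\frac{q^n}{(q-1)n}.
\]
\end{theorem}

The lower bound comes from a checksum with $qn$ values. The differential checksum of Nguyen, Cai, and Siegel \cite{NCS} also has $qn$ values, and the nonasymptotic upper bound of Kulkarni and Kiyavash \cite{KK} has the same leading term as Levenshtein's. To our knowledge, neither constant in Theorem~\ref{known} has been improved for any $q\geq 3$.

We study a class of checksums, defined in section~\ref{sec3.2}, that contains all those just mentioned. It allows windows of any fixed width $w$, any number of simultaneous congruences with moduli depending on $n$, and any constraint on the numbers of substrings of length $w$. Our contributions are the following.

\begin{remunerate}
\item For $q\geq3$, every $(n,1)_q$-DCC that is a union of boundedly many level sets of a checksum has size at most $(1-c)q^n/((q-1)n)$ for large $n$. The constant $c>0$ does not depend on $n$, on the group, or on the checksum (Theorem~\ref{main}).
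\item For $q\geq 3$, a checksum all of whose level sets are codes takes at least $(q-1)n+n/(6w)-1$ values. Here $w$ may be as large as a constant multiple of $\log n/\log\log n$ (Theorem~\ref{partition}).
\item For $q=2$, the Varshamov--Tenengolts checksum is, in a precise sense, the only one that gives asymptotically perfect codes (Theorem~\ref{binary}).
\end{remunerate}

These results fall short of determining $A_q(n,1)$, and they give no new bound for unrestricted codes. They are of the same type as Lenstra's theorem \cite{Lenstra}, which excludes perfect group codes in the Hamming metric when the alphabet size is not a prime power.

Our approach is spectral. We view a word as a walk in a de Bruijn graph, and an insertion as the replacement of one short walk by another. This viewpoint is standard, and En Gad \cite{EnGad} recently used it to construct codes for several deletions. Summing over all insertions gives a linear operator on the cycles of the graph. We show that an asymptotically perfect checksum code forces two eigenvalues of this operator to add up to zero, which happens only for $q=2$.

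\section{Mathematical preliminaries}
\label{sec3}

\subsection{Notation and terminology}
\label{sec3.1}

We write $[n]=\{1,\ldots,n\}$ and denote concatenation by juxtaposition. The {\em density\/} of an $(n,1)_q$-DCC $\C$ is
\[
\lambda(\C)=(q-1)n|\C|/q^n .
\]
We use the following consequence of McDiarmid's inequality \cite{McD}. If a real function on $X^n$ changes by at most $2$ when one letter is changed, then it is within $n^{2/3}$ of its mean on all but a fraction $2\exp(-n^{1/3}/2)$ of $X^n$.

\begin{lemma}
\label{density}
An $(n,1)_q$-DCC $\C$ covers a fraction $\lambda(\C)+o(1)$ of $X^{n-1}$, uniformly in $\C$.
\end{lemma}

\begin{proof}
The size of $D_1(x)$ is the number of runs of $x$. This is $(1-1/q)n+O(n^{2/3})$ for all but $o(q^n/n^2)$ words. As $\sum_{x\in\C}|D_1(x)|\leq q^{n-1}$, we get $|\C|=O(q^n/n)$, and the sum equals $(1-1/q)n|\C|+o(q^n)$.
\qquad\end{proof}

\subsection{Checksums}
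\label{sec3.2}

Fix $w\geq2$ and a blank symbol $\#$. For $x\in X^n$, put $x_i=\#$ if $i\notin[n]$. The {\em windows\/} of $x$ are
\[
W_j(x)=x_{j-w+1}\cdots x_j,\qquad j\in[n+w-1].
\]
We regard them as basis vectors of $\bbZ^{\W}$, where $\W=(X\cup\{\#\})^w$. Put $P_j(x)=W_1(x)+\cdots+W_j(x)$. The sum $P(x)$ of all the windows is the {\em profile\/} of $x$.

\begin{definition}
Let $G$ be an abelian group. A {\em checksum of width $w$} is a function
\[
F(x)=\sum_{i<j}\omega\bigl(W_i(x),W_j(x)\bigr)+\psi\bigl(P(x)\bigr),
\]
where $\omega:\bbZ^{\W}\times\bbZ^{\W}\to G$ is biadditive and $\psi:\bbZ^{\W}\to G$ is arbitrary. A {\em $(w,\tau)$-checksum code} is an $(n,1)_q$-DCC of the form $\{x\in X^n:F(x)\in T\}$, where $T\subseteq G$ and $|T|\leq\tau$.
\end{definition}

All of $G$, $\omega$, $\psi$, and $T$ may depend on $n$. Once they are chosen, the formula defines $F$ on words of every length. We associate with $F$ the alternating form
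\[
\Omega(\alpha,\alpha')=\omega(\alpha,\alpha')-\omega(\alpha',\alpha).
\]

For any $u:\W\to G$, the function $\sum_j j\,u(W_j)=\sum_{i<j}u(W_j)+\sum_j u(W_j)$ is a checksum. Several checksums form a single one with values in the product of their groups. Hence the codes of \cite{VT,Ten,NCS} are $(2,1)$-checksum codes. The number of inversions is also a checksum. Through $\psi$ one can prescribe the composition, forbid substrings of length at most $w$, or let the target value depend on the profile.

\subsection{Loops}
\label{sec3.3}

Put $m=2w$. A {\em loop\/} is a nonempty word $\gamma$ such that $0^m\gamma$ ends in $0^m$. Let $\langle\gamma\rangle$ be the sum of the $|\gamma|$ windows of $0^m\gamma$ that end inside $\gamma$, and let $\Lambda$ be the group generated by all the $\langle\gamma\rangle$.

The {\em de Bruijn graph\/} has vertex set $X^{w-1}$. Each $y\in X^w$ is an arc from its prefix $y^-$ to its suffix $y^+$. A {\em circulation\/} is an integer combination of arcs with equal inflow and outflow at every vertex.

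\begin{lemma}
\label{generators}
The group $\Lambda$ consists of all circulations. It is generated by the $\langle\gamma\rangle$ with $\gamma$ in $\Gamma=\{y0^m:y\in X^{w-1}\cup X^w\}$.
\end{lemma}

\begin{proof}
A loop spells a closed walk, so $\Lambda$ consists of circulations. For a vertex $v$, let $\pi(v)$ be the sum of the $m$ arcs spelled by $v0^m$. For every arc $y$,
\[
\langle y0^m\rangle-\langle y^-0^m\rangle=y+\pi(y^+)-\pi(y^-).
\]
When these identities are added with the coefficients of a circulation, the terms in $\pi$ cancel.
\qquad\end{proof}

\subsection{Insertions}
\label{sec3.4}

Let $z\in X^{n-1}$. An {\em insertion\/} into $z$ is a pair $e=(i,a)$ with $i\in[n]$, $a\in X$, and $a\neq z_i$. It produces
\[
z^e=z_1\cdots z_{i-1}\,a\,z_i\cdots z_{n-1}.
\]
Each $x$ with $z\in D_1(x)$ arises from exactly one insertion, for $i$ must be the first position at which $x$ and $z$ differ. There are $(q-1)n+1$ insertions.

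The {\em anchor\/} of $e$ is the position $j(e)=i+w-2$. Its {\em type\/} consists of $a$ and the $2w-2$ letters of $z$ that end at the anchor. Its {\em increment\/} is $\Delta_z(e)=F(z^e)-F(z)$.

The insertion replaces the windows $W_i(z),\ldots,W_{j(e)}(z)$ by the $w$ windows that contain the new letter. Both lists are determined by the type, and hence so is $\beta(e)=P(z^e)-P(z)$. If the type contains no blank, the two lists are walks with the same ends, and $\beta(e)\in\Lambda$.

\begin{lemma}
\label{increment}
We have $\Delta_z(e)=\Omega(P_{j(e)}(z),\beta(e))+\kappa$, where $\kappa$ depends only on $P(z)$ and the type of $e$.
\end{lemma}

\begin{proof}
Write $P=P(z)$, $P_j=P_{j(e)}(z)$, and $\beta=\beta(e)$, and let $\alpha$ be the sum of the removed windows. The pairs with exactly one window in the replaced list change $F$ by
\[
\omega(P_j-\alpha,\beta)+\omega(\beta,P-P_j)=\Omega(P_j,\beta)-\omega(\alpha,\beta)+\omega(\beta,P).
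\]
The pairs inside the list change $F$ by an amount determined by the type. The last term of $F$ changes by $\psi(P+\beta)-\psi(P)$.
\qquad\end{proof}

\section{The insertion operator}
\label{sec4}

Suppose that a loop $\gamma$ occurs in a word immediately after $0^m$. Let $\E(\gamma)$ be the set of the $(q-1)|\gamma|$ insertions anchored in $\gamma$. Their types contain no blank and are determined by $\gamma$. Put
\[
\mu_k=(k-1)(q-1)+1,\qquad k\in[w].
\]

\begin{proposition}
\label{operator}
There is an endomorphism $L$ of $\Lambda$ such that $L\langle\gamma\rangle=\sum_{e\in\E(\gamma)}\beta(e)$ for every loop $\gamma$. It is diagonalizable over $\bbQ$, with eigenvalues among $q-1,-\mu_1,\ldots,-\mu_w$. The eigenvalues $q-1$ and $-\mu_1=-1$ have multiplicities $1$ and $q-1$, respectively.
\end{proposition}

\begin{proof}
For $0\leq k\leq w$ and $f:X^k\to\bbQ$, let $\bar f$ be the linear functional on $\Lambda$ obtained by applying $f$ to the last $k$ letters of each arc. These functionals form spaces
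\[
V_0\subseteq V_1\subseteq\cdots\subseteq V_w=\operatorname{Hom}(\Lambda,\bbQ),
\]
with $\dim V_0=1$ and $\dim V_1=q$.

Let $0\leq d\leq m-k$. If we apply $f$ to the $k$ letters ending at $j-d$ and sum over the positions $j$ of $\gamma$, the result is $\bar f(\langle\gamma\rangle)$ for every such $d$. This holds because $0^m$ and $0^m\gamma$ have the same last $m$ letters.

For $k\geq1$ and $e=(i,a)\in\E(\gamma)$, we have
\[
\bar f(\beta(e))=\sum_{s=0}^{k-1}f(z_{i-s}\cdots z_{i-1}\,a\,z_i\cdots z_{i+k-s-2})
-\sum_{s=1}^{k-1}f(z_{i-s}\cdots z_{i+k-s-1}).
\]
Sum this over $a\neq z_i$ and then over the anchors in $\gamma$. The second sum contributes $-(k-1)(q-1)\bar f(\langle\gamma\rangle)$. In the first sum, a term with $s\leq k-2$ gives a function of $k-1$ consecutive letters, since $z_i$ is one of its arguments. The term with $s=k-1$ gives
\[
\sum_{a\in X}f(z_{i-k+1}\cdots z_{i-1}a)-f(z_{i-k+1}\cdots z_i).
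\]
Hence there is a function $g:X^{k-1}\to\bbQ$, independent of $\gamma$, such that
\[
\sum_{e\in\E(\gamma)}\bar f(\beta(e))=-\mu_k\bar f(\langle\gamma\rangle)+\bar g(\langle\gamma\rangle).
\]
For $k=0$, the left side is $(q-1)\bar f(\langle\gamma\rangle)$, since each insertion adds one window.

The case $k=w$ shows that $\sum_e\beta(e)$ is a linear function of $\langle\gamma\rangle$, so $L$ is well defined. Its transpose acts as $q-1$ on $V_0$ and as $-\mu_k$ on $V_k/V_{k-1}$. These scalars are distinct, which gives the remaining assertions.
\qquad\end{proof}

Define an endomorphism $D$ of the exterior square $\Lambda\wedge\Lambda$ by
\[
D(\alpha\wedge\alpha')=L\alpha\wedge\alpha'+\alpha\wedge L\alpha'.
\]
It is diagonalizable over $\bbQ$, and its eigenvalues are sums of two eigenvalues of $L$. Binary and nonbinary alphabets now behave differently.

\begin{corollary}
\label{nonresonant}
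If $q\geq3$, there is a positive integer $E_0\leq(2qw)^{3w}$ such that $E_0(\Lambda\wedge\Lambda)\subseteq D(\Lambda\wedge\Lambda)$.
\end{corollary}

\begin{proof}
The eigenvalues of $D$ lie in the set $S$ of the numbers $2(q-1)$, $q-1-\mu_k$, and $-\mu_k-\mu_l$. None of them is zero, because $\mu_k\equiv1\pmod{q-1}$ and $q-1\geq2$. There are at most $3w$ of them, each of absolute value at most $2qw$. Expand the identity $\prod_{s\in S}(D-s)=0$ and take $E_0=\prod_{s\in S}|s|$.
\qquad\end{proof}

For $q=2$ and $\alpha\in\Lambda$, let $|\alpha|$ be the sum of all coordinates of $\alpha$, and let $\wt(\alpha)$ be the sum over the arcs ending in $1$. Define $\sigma:\Lambda\wedge\Lambda\to\bbZ$ by
\[
\sigma(\alpha\wedge\alpha')=|\alpha|\wt(\alpha')-\wt(\alpha)|\alpha'| .
\]
It is surjective, since $\sigma(\langle0\rangle\wedge\langle10^m\rangle)=1$.

\begin{corollary}
\label{resonant}
If $q=2$, then $D(\Lambda\wedge\Lambda)$ is a subgroup of finite index in $\ker\sigma$.
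\end{corollary}

\begin{proof}
We have $|L\alpha|=|\alpha|$ and $\wt(L\alpha)=|\alpha|-\wt(\alpha)$, so $\sigma D=0$. The eigenvalues $1$ and $-1$ of $L$ are simple, and all others are at most $-2$. Hence $D$ has corank one.
\qquad\end{proof}

\section{Exchanging two loops}
\label{sec5}

From now on we regard $\Omega$ as a homomorphism $\Lambda\wedge\Lambda\to G$, and we put $\Theta=\Omega\circ D$. For loops $\gamma$ and $\delta$, we abbreviate $\Omega(\langle\gamma\rangle\wedge\langle\delta\rangle)$ to $\Omega(\gamma,\delta)$, and similarly for $\Theta$.

\begin{lemma}[exchange lemma]
\label{exchange}
Let $z=A\gamma\delta B$ and $z'=A\delta\gamma B$, where $\gamma$ and $\delta$ are loops and $A$ ends in $0^m$. Identify the insertions into $z$ with those into $z'$ by letting anchors move with $\gamma$ and $\delta$. Then the following hold.
\begin{remunerate}
\item $F(z)-F(z')=\Omega(\gamma,\delta)$.
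\item $\Delta_{z'}(e)=\Delta_z(e)$ if $e$ is anchored outside $\gamma\delta$.
\item For all other $e$, we have $\Delta_{z'}(e)=\Delta_z(e)+\theta_e$, where
\[
\theta_e=\begin{cases}
\Omega(\langle\delta\rangle,\beta(e))&\text{if $e\in\E(\gamma)$},\\
-\Omega(\langle\gamma\rangle,\beta(e))&\text{if $e\in\E(\delta)$}.
\end{cases}
\]
Moreover, $\sum_e\theta_e=-\Theta(\gamma,\delta)$.
\end{remunerate}
\end{lemma}

\begin{proof}
In both words, each of $\gamma$, $\delta$, and $B$ is preceded by $0^m$. So the list of windows of $z'$ comes from that of $z$ by exchanging two adjacent segments, whose sums are $\langle\gamma\rangle$ and $\langle\delta\rangle$. This gives $P(z)=P(z')$ and the first claim. It also shows that corresponding insertions have the same type.

The vector $P_{j(e)}$ gains $\langle\delta\rangle$ if $e\in\E(\gamma)$, loses $\langle\gamma\rangle$ if $e\in\E(\delta)$, and is otherwise unchanged. Lemma~\ref{increment} now gives the increments. Finally,
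\[
\sum_e\theta_e=\Omega(\langle\delta\rangle,L\langle\gamma\rangle)-\Omega(\langle\gamma\rangle,L\langle\delta\rangle)=-\Theta(\gamma,\delta).
\]
This proves the last claim.
\qquad\end{proof}

A checksum whose form $\Omega$ has small order cannot locate a deletion.

\begin{lemma}
\label{torsion}
Suppose that $E\Omega=0$ on $\Lambda\wedge\Lambda$, where $E\geq1$. Then no checksum code defined by $F$ has a codeword with the substring $0^m10^{m+E}$.
\end{lemma}

\begin{proof}
Exchange the loops $10^m$ and $0^E$ in such a word. The checksum changes by $\pm E\,\Omega(10^m,0)=0$, so the result is a second codeword. The two codewords become equal when the displayed $1$ is deleted.
\qquad\end{proof}

\section{Bounds on the number of checksum values}
\label{sec6}

We first treat partitions of $X^n$ into codes, where the argument is short. Any such partition has at least $(q-1)n+1$ parts, with equality only if all parts are perfect.

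\begin{theorem}
\label{partition}
Let $q\geq3$ and $n>(2qw)^{3w}+4w$. If every level set in $X^n$ of a checksum $F$ of width $w$ is an $(n,1)_q$-DCC, then $F$ takes at least
\[
(q-1)n+1+\left\lfloor\frac{n-1-2w}{6w}\right\rfloor
\]
values on $X^n$.
\end{theorem}

\begin{proof}
The hypothesis says that each word of $X^{n-1}$ has $(q-1)n+1$ distinct increments. If $\Theta=0$, then $E_0\Omega=0$ by Corollary~\ref{nonresonant}. Lemma~\ref{torsion} would then exclude the word $0^m10^{n-m-1}$ from its own level set. Hence $\Theta(\gamma,\delta)\neq0$ for some $\gamma,\delta\in\Gamma$. Note that $|\gamma\delta|\leq6w$.

Let $K=\lfloor(n-1-2w)/(6w)\rfloor$. Consider the words of length $n-1$ that consist of $0^m$, then $K$ factors each equal to $\gamma\delta$ or $\delta\gamma$, and then zeros. By Lemma~\ref{exchange}, the set of increments anchored in the $k$th factor depends only on the choice made for that factor. Call it $I_k$ for $\gamma\delta$ and $I_k'$ for $\delta\gamma$. The set $I_0$ of the remaining increments is the same for all these words.

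The sets $I_k$ and $I_k'$ have equal sizes, and their sums differ by $\Theta(\gamma,\delta)\neq0$. Thus $|I_k\cup I_k'|\geq|I_k|+1$. Since the factors can be chosen independently, the sets $I_0,I_1\cup I_1',\ldots,I_K\cup I_K'$ are pairwise disjoint. Their union $I$ therefore has at least $(q-1)n+1+K$ elements.

The words with exactly one factor $\delta\gamma$ all have the same checksum $v$. Since $K\geq2$, every element of $I$ is an increment of one of them. So $F$ takes every value in $v+I$ on $X^n$.
\qquad\end{proof}

\section{Sizes of checksum codes}
\label{sec7}

Theorem~\ref{partition} does not bound the size of a single code. One level set may be a code while the others are not, and it may be larger than average. This section handles that case. Throughout, $q\geq2$, $w$, and $\tau$ are fixed, and every $o(1)$ is uniform in $G$, $F$, and $T$.

\subsection{Weights}
\label{sec7.1}

Consider the finitely many families of vectors in $\{0,\ldots,\tau\}^s$ with $s\leq6qw$. We can choose an integer $N\geq1$ and a real $\eta\in(0,1]$, depending only on $q$, $w$, and $\tau$, with the following two properties.

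\begin{enumerate}
\item[(a)] If the all-one vector ${\bf 1}$ is in the rational span of such a family, then $N{\bf 1}$ is in its integer span.
\item[(b)] Otherwise, some real vector $h$ is orthogonal to the family, has all entries of absolute value at most $1$, and has sum at least $\eta$.
\end{enumerate}

Let $\C=\{x\in X^n:F(x)\in T\}$ be a $(w,\tau)$-checksum code. Until the end of section~\ref{sec7.3}, we assume that $N\Theta\neq0$.

List the pairs in $\Gamma\times\Gamma$ as $(\gamma_r,\delta_r)$, $r\in[R]$, so that $N\Theta(\gamma_1,\delta_1)\neq0$. Let $\E$ be the disjoint union of $\E(\gamma_1)$ and $\E(\delta_1)$, so that $|\E|\leq6qw$. Let $\theta_e$, $e\in\E$, be as in Lemma~\ref{exchange}. The words $\gamma_1\delta_1$ and $\delta_1\gamma_1$ are different, since exchanging the two loops changes the sum of the increments.

Call $b\in\{0,\ldots,\tau\}^{\E}$ {\em null\/} if $\sum_e b_e\theta_e=0$. As $N\sum_e\theta_e\neq0$, the vector $N{\bf 1}$ is not an integer combination of null vectors. By (a) and (b), there are weights $h_e$ such that
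\begin{equation}
\label{weights}
|h_e|\leq1,\qquad \sum_{e\in\E}h_e\geq\eta,\qquad \sum_{e\in\E}b_eh_e=0\ \text{ for every null $b$}.
\end{equation}

\subsection{Sites and triggers}
\label{sec7.2}

Put $\ell=8w$. Let $u_r^0$ and $u_r^1$ be the words of length $\ell$ obtained by putting zeros in front of $\gamma_r\delta_r$ and $\delta_r\gamma_r$, respectively. At least $m$ zeros are added.

Choose $z\in X^{n-1}$ uniformly at random and cut it into blocks of length $\ell$, ignoring a shorter remainder. Block $k$ has {\em kind\/} $r\in[R]$ if $k\equiv r\pmod R$. A block of kind $r$ is a {\em site\/} if it equals $u_r^0$ or $u_r^1$. The superscript is the {\em state\/} of the site, and is decided by a fair coin if $u_r^0=u_r^1$. The {\em core\/} of the site is the part occupied by the two loops.

The {\em frame\/} of $z$ consists of the set of sites and all letters outside them. Given the frame, the states are independent and uniform. With probability $1-o(1)$, there are at least $\sqrt n$ sites of each kind. We fix such a frame, and all probabilities in this subsection are conditional on it.

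Let $S_r$ be the number of sites of kind $r$ in state $1$. By Lemma~\ref{exchange},
\begin{equation}
\label{slice}
F(z)=F_0-\sum_{r=1}^R S_r\,\Omega(\gamma_r,\delta_r),
\end{equation}
where $F_0$ depends only on the frame. By the same lemma, the increments anchored in a core depend only on the state of that site, and all other increments depend only on the frame.

Let $\mathcal B$ be the event that, for each kind, the fraction of sites in state $0$ is within $n^{-1/8}$ of $1/2$. By Chebyshev's inequality, $\Pr[\mathcal B]=1-o(1)$. For $v\in G$, put
\[
\nu(v)=\Pr[F(z)=v\text{ and }\mathcal B].
\]
Conditioning on $S_1,\ldots,S_R$ shows that, for every site $k$ and state $\varepsilon$,
\begin{equation}
\label{half}
\bigl|\Pr[F(z)=v,\ \mathcal B,\ \text{$k$ is in state $\varepsilon$}]-\tfrac12\nu(v)\bigr|\leq n^{-1/8}\nu(v).
\end{equation}

\begin{lemma}
\label{smooth}
For every $e\in\E$, we have $\sum_{v\in G}|\nu(v)-\nu(v-\theta_e)|=o(1)$.
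\end{lemma}

\begin{proof}
By Lemma~\ref{generators}, $\theta_e$ is an integer combination of the $\Omega(\gamma_r,\delta_r)$, with coefficients bounded in terms of $q$ and $w$. The $S_r$ are independent binomial variables with at least $\sqrt n$ trials each. So a bounded translation changes their joint law by $o(1)$ in total variation. Now use (\ref{slice}) and $\Pr[\mathcal B]=1-o(1)$.
\qquad\end{proof}

For a site $k$ of kind $1$, let $\Delta_k^\varepsilon(e)$ be the increment of $e\in\E$ when $k$ is in state $\varepsilon$. For $f=(e,t)\in\E\times T$, put $h_f=h_e$, $\theta_f=\theta_e$, and
\[
v_k^\varepsilon(f)=t-\Delta_k^\varepsilon(e).
\]
We call these values the {\em triggers\/} of $k$ in state $\varepsilon$. An insertion anchored in the core of $k$ produces a codeword precisely when $F(z)$ is one of its triggers in the current state. By Lemma~\ref{exchange},
\begin{equation}
\label{shift}
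v_k^0(f)-v_k^1(f)=\theta_f .
\end{equation}

\begin{lemma}
\label{exclusion}
Let $n$ be large, and suppose that $v=v_k^\varepsilon(f)$ and $\nu(v)>0$.
\begin{remunerate}
\item There is no $f'\neq f$ with $v_k^\varepsilon(f')=v$.
\item No word with the given frame has an increment in $T-v$ anchored outside the core of $k$. In particular, $v$ is not a trigger of any other site.
\end{remunerate}
\end{lemma}

\begin{proof}
Take an assignment of states for which $F(z)=v$ and $\mathcal B$ holds. Each kind then has at least two sites in each state. By (\ref{slice}), permuting the states within each kind preserves $F(z)$. We may therefore put site $k$ in state $\varepsilon$ and, at the same time, put any one other site in a state of our choice.

If either claim failed, we would thus obtain a word $z$ with two different insertions that produce codewords. This is impossible in an $(n,1)_q$-DCC.
\qquad\end{proof}

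Call $v$ {\em fragile at $k$} if $\nu(v)>0$ and $v$ is a trigger of $k$ in exactly one of the two states. Let $U_k$ be the sum of $\nu(v)$ over these values.

\begin{lemma}
\label{holes}
For large $n$, we have $\Pr[z\text{ is not covered}]\geq\frac13\sum_kU_k$.
\end{lemma}

\begin{proof}
Let $v$ be fragile at $k$. Consider the event that $F(z)=v$, that $\mathcal B$ holds, and that $k$ is in the state in which $v$ is not a trigger. On this event no insertion anchored in the core of $k$ produces a codeword, and by Lemma~\ref{exclusion} no other insertion does. The event has probability at least $\nu(v)/3$ by (\ref{half}). Different pairs $(k,v)$ have different values of $v$, again by Lemma~\ref{exclusion}, so these events are disjoint.
\qquad\end{proof}

We next define a {\em score\/} $Y(z)$. If some $e\in\E$, anchored at a site of kind $1$ in state $0$, turns $z$ into a codeword, put $Y(z)=h_e$. There is at most one such insertion. If there is none, put $Y(z)=0$. The following lemma shows that only fragile values can make the mean score positive.

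\begin{lemma}
\label{score}
Let $M=6qw\tau$. Then ${\mathbb E}\,Y\leq\frac12(M+1)\sum_kU_k+o(1)$.
\end{lemma}

\begin{proof}
Put $a_k(f)=\nu(v_k^0(f))$ and $a_k'(f)=\nu(v_k^1(f))$. Lemma~\ref{exclusion} gives $\sum_{k,f}a_k(f)\leq1$. Since $|Y|\leq1$ and $\Pr[\mathcal B]=1-o(1)$, it follows from (\ref{half}) that
\begin{equation}
\label{mean}
{\mathbb E}\,Y=\frac12\sum_{k,f}h_fa_k(f)+o(1).
\end{equation}

Fix $k$. Form a digraph on $\E\times T$ with an arc $f\to f'$ of weight $h_f$ whenever $v_k^0(f)=v_k^1(f')$. Summing (\ref{shift}) around a simple directed cycle gives $\sum\theta_f=0$. The cycle uses each $e\in\E$ at most $\tau$ times, so these multiplicities form a null vector. By (\ref{weights}), every directed cycle has weight zero.

Let $\phi(f)$ be the largest weight of a directed walk ending at $f$, the empty walk included. Then $0\leq\phi\leq M$, and $h_f\leq\phi(f')-\phi(f)$ for every arc $f\to f'$.

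Now keep only the arcs $f\to f'$ for which the common value $a_k(f)=a_k'(f')$ is positive. By Lemma~\ref{exclusion}, each vertex is the tail of at most one of them and the head of at most one. If $a_k(f)>0$ and $f$ is not a tail, then $v_k^0(f)$ is fragile at $k$. So the vertices that are not tails have total $a_k$-mass at most $U_k$. Therefore
\begin{align*}
\sum_fh_fa_k(f)&\leq U_k+\sum_{f\to f'}\bigl(\phi(f')a_k'(f')-\phi(f)a_k(f)\bigr)\\
&\leq (M+1)U_k+\sum_f\phi(f)\bigl(a_k'(f)-a_k(f)\bigr)\\
&\leq (M+1)U_k+M\sum_f|a_k'(f)-a_k(f)| .
\end{align*}

It remains to sum over $k$. Fix $f$. If two sites have the same $v_k^0(f)$, they also have the same $v_k^1(f)$, and Lemma~\ref{exclusion} forces $a_k(f)=a_k'(f)=0$. Hence
\[
\sum_k|a_k'(f)-a_k(f)|\leq\sum_{v\in G}|\nu(v-\theta_f)-\nu(v)|=o(1)
\]
by Lemma~\ref{smooth}. There are at most $M$ values of $f$, so (\ref{mean}) gives the result.
\qquad\end{proof}

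\subsection{Counting from the codewords}
\label{sec7.3}

We now drop the conditioning on the frame.

\begin{proposition}
\label{key}
There are $c>0$ and $n_0$, depending only on $q$, $w$, and $\tau$, such that every $(w,\tau)$-checksum code of length $n\geq n_0$ with $N\Theta\neq0$ has density at most $1-c$.
\end{proposition}

\begin{proof}
Write $\lambda=\lambda(\C)$. Averaging Lemmas~\ref{holes} and \ref{score} over the frames and applying Lemma~\ref{density}, we get
\begin{equation}
\label{upper}
{\mathbb E}\,Y\leq2(M+1)(1-\lambda)+o(1).
\end{equation}

For $e\in\E$, let $u_e$ be the word of length $\ell+1$ obtained by applying $e$ to $u_1^0$. For $x\in X^n$, let $N_e(x)$ be the number of blocks $k$ of kind $1$ for which $x_{(k-1)\ell+1}\cdots x_{k\ell+1}=u_e$. Undoing the insertion at such an occurrence gives a word $z$ in which block $k$ is a site in state $0$, and this correspondence is bijective. Thus
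\[
q^{n-1}\,{\mathbb E}\,Y=\sum_{x\in\C}\sum_{e\in\E}h_eN_e(x).
\]

The mean of $N_e$ over $X^n$ is $\rho n+O(1)$, where $\rho=1/(R\ell q^{\ell+1})$ does not depend on $e$. Changing one letter changes $N_e$ by at most $2$. So all but $o(q^n/n^2)$ words satisfy $N_e(x)=\rho n+O(n^{2/3})$ for every $e$. Using (\ref{weights}) and $|\C|=O(q^n/n)$, we obtain
\[
{\mathbb E}\,Y\geq q^{1-n}|\C|\,\eta\rho n-o(1)\geq\eta\rho\lambda-o(1).
\]
Together with (\ref{upper}), this gives
\[
1-\lambda\geq\frac{\eta\rho}{2(M+1)+\eta\rho}-o(1),
\]
and we may take $c=\eta\rho/(4M+4)$.
\qquad\end{proof}

\subsection{\boldmath The case $q\geq3$}\
\label{sec7.4}

\begin{theorem}
\label{main}
For all $q\geq3$, $w\geq2$, and $\tau\geq1$, there are $c>0$ and $n_1$ such that every $q$-ary $(w,\tau)$-checksum code $\C$ of length $n\geq n_1$ satisfies
\[
|\C|\leq(1-c)\frac{q^n}{(q-1)n}.
\]
In particular, such codes are perfect for only finitely many lengths, and no sequence of them is asymptotically perfect.
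\end{theorem}

\begin{proof}
If $N\Theta\neq0$, apply Proposition~\ref{key}. If $N\Theta=0$, then $NE_0\Omega=0$ by Corollary~\ref{nonresonant}. By Lemma~\ref{torsion}, the codewords then avoid a fixed substring, whose length $s$ depends only on $q$, $w$, and $\tau$. Hence
\[
|\C|\leq q^n(1-q^{-s})^{\lfloor n/s\rfloor}=o(q^n/n).
\]
The last assertion follows from Lemma~\ref{density}.
\qquad\end{proof}

\subsection{\boldmath The case $q=2$}
\label{sec7.5}

Write ${\rm VT}(x)=\sum_jjx_j\in\bbZ$.

\begin{theorem}
\label{binary}
For all $w\geq2$ and $\tau\geq1$, there are $c>0$, $n_0$, and an integer $E\geq1$ with the following property. Suppose that $F$ defines a binary $(w,\tau)$-checksum code of length $n\geq n_0$ and size greater than $(1-c)2^n/n$. Then there is $g\in G$ such that
\[
E\bigl(F(x)-F(x')\bigr)=\bigl({\rm VT}(x)-{\rm VT}(x')\bigr)g
\]
whenever $x'$ comes from $x$ by exchanging two adjacent loops that follow $0^m$.
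\end{theorem}

\begin{proof}
Proposition~\ref{key} gives $N\Theta=0$. Let $E$ be $N$ times the index in Corollary~\ref{resonant}. Then $E\Omega$ vanishes on $\ker\sigma$. As $\sigma$ is surjective, $E\Omega=\sigma\cdot g$ for some $g\in G$. Finally, if $x=A\gamma\delta B$ and $x'=A\delta\gamma B$, then $F(x)-F(x')=\Omega(\gamma,\delta)$ and ${\rm VT}(x)-{\rm VT}(x')=\sigma(\langle\gamma\rangle\wedge\langle\delta\rangle)$.
\qquad\end{proof}

\section{Conclusion}
\label{sec8}

The perfection of the Varshamov--Tenengolts codes depends on the cancellation of the eigenvalues $q-1$ and $-1$ of the insertion operator. For $q\geq3$ no two eigenvalues cancel, and every checksum code of bounded width leaves a positive fraction of the words uncovered. The best asymptotic density of such codes is thus at least $1-1/q$ and strictly less than $1$.

Our constant $c$ is small and decreases with $w$. We do not know whether any checksum beats the density $1-1/q$ of Tenengolts. We also do not know whether checksums of growing width or higher degree, or codes without such structure, can be asymptotically perfect when $q\geq3$.

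\end{document}
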